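\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Np}{\mathcal{N}_{\mathcal{D}}^{1,\mathrm{prox}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of stochastic invariance]{A short proof of the characterization of stochastic invariance in Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

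\begin{abstract}
Abi Jaber and Tappe have shown that stochastic invariance of a closed subset of a Hilbert space with the Heine-Borel property is equivalent to first order conditions on its proximal normals, and also to the positive maximum principle. We give a short proof of their theorem. The last two properties are linked, in both directions, by substitutions in a single deterministic inequality. No double stochastic integrals, conditioning on the noise, or perturbation of eigenvalues are needed. Solutions are constructed as limits of processes with finitely many possible values at each step. The proof needs one derivative of the dispersion operator instead of two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $H$ be a separable Hilbert space and let $W$ be a Wiener process in $H$ with nuclear covariance operator $Q$. We study the stochastic differential equation
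\begin{align}\label{SDE}
dX_t = b(X_t)\,dt + \sigma(X_t)\,dW_t, \quad X_0 = x,
\end{align}
whose coefficients are continuous and grow at most linearly. A closed set $\cD \subset H$ is called \emph{stochastically invariant} if every point of $\cD$ is the starting point of some $\cD$-valued weak solution.

For $\dim H < \infty$ and regular coefficients, invariance has been described through second order normals \cite{BJ} and through the Stratonovich drift \cite{Doss, DF, BQRT}. Abi Jaber, Bouchard and Illand \cite{ABI} found a first order criterion in which one differentiates not $\sigma$, but the dispersion operator $C = \sigma Q^{1/2}(\sigma Q^{1/2})^*$. Abi Jaber and Tappe \cite[Thm.~2.32]{AT} recently carried this over to Hilbert spaces. If $\cD$ has the Heine-Borel property, and $C$ is of class $C^2$ and has closed range on $\cD$, they prove the equivalence of three properties:
\begin{enumerate}
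\item[(i)] stochastic invariance of $\cD$;
\item[(ii)] the relations
\[
C(x)u = 0, \qquad \la u,b(x) \ra \leq \frac12 \sum_{j} \la u, DC^j(x)(CC^+)^j(x) \ra
\]
for every proximal normal $u$ at every $x \in \cD$, where $C^+$ is the Moore-Penrose pseudoinverse;
\item[(iii)] the positive maximum principle on $\cD$ for the generator of \eqref{SDE}.
\end{enumerate}
Our purpose is to give a short and self-contained proof of this theorem.

The longest part of the proofs in \cite{ABI, AT} is (i) $\Rightarrow$ (ii). There the state space is transformed so that the positive eigenvalues of $C(x)$ become simple, smooth eigenvectors are constructed, and part of the noise is removed by conditioning. The conclusion then comes from the small time behavior of double stochastic integrals, as in \cite{BQRT}. We replace all of this by the routine implication (i) $\Rightarrow$ (iii) and a deterministic proof of (iii) $\Rightarrow$ (ii).

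The idea is as follows. Once $C$ annihilates the normals, the flow of each vector field $C(\cdot)w$ preserves $\cD$. Let $\phi$ attain its maximum over $\cD$ at $x$, start this flow at a nearby point $y \in \cD$, and expand $\phi$ at the endpoint. This gives an inequality in the two variables $y$ and $w$ (Lemma \ref{lem-key}). The choice $y = x$ yields (ii) $\Rightarrow$ (iii). The choice
\[
w = -C(x)^+(y-x),
\]
which steers $y$ back towards $x$ along the range of $C(x)$, yields a quadratic test function. The maximum principle for this function is exactly the drift condition in (ii).

For (iii) $\Rightarrow$ (i), the proof in \cite{AT} applies \cite[Thm.~4.5.4]{EK} on the one-point compactification of $\cD$, after a smooth approximation argument in $H$, and then rules out explosion and jumps. We instead separate a point from a convex set in $\R^m$ to obtain an implicit Euler scheme with values in $\cD$, and pass to the limit directly in the space of continuous paths. The probabilistic results that we quote are It\^o's formula, the theorems of Kolmogorov, Prokhorov and Skorokhod, and the representation of martingales as stochastic integrals.

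Several ingredients are borrowed. The case $y=x$ of Lemma \ref{lem-key}, and with it our proof of (ii) $\Rightarrow$ (iii), is a condensed form of the argument in \cite{ABI, AT}. Invariance under tangent flows is proved by Bony's method \cite{Bony}. Necessary boundary conditions were derived from the maximum principle for semialgebraic sets in \cite{FL}. Our scheme is a finite version of the resolvent construction behind \cite[Thm.~4.5.4]{EK}, in the spirit of cubature (see, e.g., \cite{FLP}), and its limit is identified by the method of \cite{SV}. The step that we have not seen elsewhere is the use of a variable starting point, with the above choice of $w$, to prove (iii) $\Rightarrow$ (ii).

Section \ref{sec-main} contains the setting and the statements. The implications (i) $\Rightarrow$ (iii) $\Rightarrow$ (ii) are proved in Section \ref{sec-nec}, (ii) $\Rightarrow$ (iii) in Section \ref{sec-pmp}, and (iii) $\Rightarrow$ (i) in Section \ref{sec-suff}. The key lemma is proved in Section \ref{sec-key}. Section \ref{sec-sigma}, which the main theorem does not use, derives the companion result \cite[Thm.~2.37]{AT} for differentiable $\sigma$ from the same lemma.

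\section{Presentation of the results}\label{sec-main}

Here we fix the notation, which follows \cite{AT}, and state the two theorems.

\subsection{The framework}

We write $L(H)$, $L_1(H)$ and $L_2(H)$ for the bounded, nuclear and Hilbert-Schmidt operators on $H$. The operator $Q \in L_1(H)$ is self-adjoint and positive definite, and $(e_j)$ is an orthonormal basis of eigenvectors of $Q$. The space $H_0 := Q^{1/2}(H)$ is normed so that $Q^{1/2} : H \to H_0$ is an isometry, and $L_2^0(H)$ consists of the Hilbert-Schmidt operators from $H_0$ to $H$. The next two assumptions hold throughout the paper.

\begin{assumption}\label{ass-growth}
The maps $b : H \to H$ and $\sigma : H \to L_2^0(H)$ are continuous, and $(\|b(x)\| + \|\sigma(x)\|_{L_2^0(H)})/(1+\|x\|)$ is bounded on $H$.
\end{assumption}

\begin{assumption}[Heine-Borel property]\label{ass-HB}
The set $\cD \subset H$ is closed, and its closed bounded subsets are compact.
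\end{assumption}

A weak solution of \eqref{SDE} consists of a filtered probability space with the usual conditions, a $Q$-Wiener process $W$ on it, and a continuous adapted process $X$ which satisfies the integrated form of \eqref{SDE} on $\R_+$. We put
\[
\Sigma(x) := \sigma(x)Q^{1/2} \in L_2(H) \quad (x \in H), \qquad C(x) := \Sigma(x)\Sigma(x)^* \quad (x \in \cD),
\]
so that $\ker C(x) = \ker \Sigma(x)^* = \ker \sigma(x)^*$ for $x \in \cD$. For an $L(H)$-valued map $T$ let $T^j(x) := T(x)e_j$, and let $\sigma^j := \Sigma^j$. Whenever a point $x \in \cD$ has been fixed, we write
\begin{align}\label{spectral}
C(x) = \sum_k \mu_k \la \cdot,q_k \ra q_k
\end{align}
with orthonormal vectors $q_k$ and summable eigenvalues $\mu_k > 0$. The sum may be empty, finite or infinite. The set of \emph{proximal normals} at $x$ is
\[
\Np(x) := \{ u \in H : d_{\cD}(x+u) = \|u\| \},
\]
where $d_{\cD}$ is the distance to $\cD$.

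\subsection{The generator}

For $\phi \in C^2(H)$ we define the continuous function
\[
\cL\phi(y) := \la D\phi(y),b(y) \ra + \frac12 \Tr \big( D^2\phi(y)\Sigma(y)\Sigma(y)^* \big), \quad y \in H.
\]
It satisfies
\begin{align}\label{L-bound}
|\cL\phi| \leq \|D\phi\| \, \|b\| + \tfrac12 \|D^2\phi\| \, \|\Sigma\|_{L_2(H)}^2,
\end{align}
and at the point $x$ of \eqref{spectral} it equals
\begin{align}\label{L-spectral}
\cL\phi(x) = \la D\phi(x),b(x) \ra + \frac12 \sum_k \mu_k \la D^2\phi(x)q_k,q_k \ra.
\end{align}

\begin{definition}
The \emph{positive maximum principle} holds if $\cL\phi(x) \leq 0$ whenever $\phi \in C^2(H)$, $x \in \cD$ and $\phi(x) = \max_{\cD}\phi \geq 0$.
\end{definition}

Since $\cL$ annihilates constants, the sign of the maximum plays no role. We will use three elementary facts about test functions.

\begin{lemma}\label{lem-test}
Let $x \in \cD$ and $u \in H$.
\begin{enumerate}
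\item We have $u \in \Np(x)$ if and only if the function
\[
\phi_{x,u}(y) := \la u,y-x \ra - \tfrac12 \|y-x\|^2
\]
is nonpositive on $\cD$, that is, attains its maximum over $\cD$ at $x$.
\item If $\phi \in C^2(H)$ and $\phi(x) = \max_{\cD}\phi$, then $tD\phi(x) \in \Np(x)$ for some $t>0$.
\item Let $R$ be a continuous quadratic form on $H$ such that $\la u,\xi \ra + R(\xi) \leq o(\|\xi\|^2)$ as $\xi \to 0$ with $x + \xi \in \cD$. If the positive maximum principle holds, then
\[
\la u,b(x) \ra + \sum_k \mu_k R(q_k) \leq 0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This follows from $\|x+u-y\|^2 = \|u\|^2 - 2\phi_{x,u}(y)$.

(2) For some $K>0$ we have $\la D\phi(x),y-x \ra \leq K\|y-x\|^2$ for all $y \in \cD$, by Taylor's formula near $x$ and by the Cauchy-Schwarz inequality away from $x$. By (1) we can take $t = 1/(2K)$.

(3) For $\epsilon > 0$ the function $y \mapsto \la u,y-x \ra + R(y-x) - \epsilon\|y-x\|^2$ vanishes at $x$ and is nonpositive on $\cD$ near $x$. Multiply it by $\chi(\|y-x\|^2)$, where $\chi \geq 0$ is smooth, equals $1$ near $0$ and has sufficiently small support. The product attains its maximum over $\cD$ at $x$, so \eqref{L-spectral} gives $\la u,b(x) \ra + \sum_k \mu_k (R(q_k) - \epsilon) \leq 0$. Now let $\epsilon \to 0$.
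\end{proof}

\subsection{Main results}

\begin{assumption}\label{ass-C}
The map $C$ has an extension of class $C^1$ from $H$ to $L(H)$, again written $C$, and $C(x)$ has closed range for every $x \in \cD$.
\end{assumption}

\begin{theorem}\label{thm-main}
Under Assumptions \ref{ass-growth}, \ref{ass-HB} and \ref{ass-C}, these three properties are equivalent:
\begin{enumerate}
\item[(i)] The set $\cD$ is stochastically invariant for \eqref{SDE}.
\item[(ii)] Every $x \in \cD$ and every $u \in \Np(x)$ satisfy
\begin{align}
\label{cond-C} &C(x)u = 0, \\
\label{cond-drift} &\la u,b(x) \ra - \frac12 \sum_{j} \la u,DC^j(x)(CC^+)^j(x) \ra \leq 0.
\end{align}
\item[(iii)] The positive maximum principle holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions \ref{prop-Ito} and \ref{prop-suff} give (i) $\Leftrightarrow$ (iii). Lemma \ref{lem-tangent} and Proposition \ref{prop-nec} give (iii) $\Rightarrow$ (ii), and Proposition \ref{prop-pmp} gives (ii) $\Rightarrow$ (iii).
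\end{proof}

\begin{theorem}\label{thm-sigma}
Let Assumptions \ref{ass-growth} and \ref{ass-HB} hold, and let $\sigma \in C^1(H,L_2^0(H))$. Then each of the properties (i) and (iii) is equivalent to:
\begin{enumerate}
\item[(ii$'$)] Every $x \in \cD$ and every $u \in \Np(x)$ satisfy $\sigma(x)^*u = 0$ and
\begin{align}\label{cond-Strat}
\la u,b(x) \ra - \frac12 \sum_{j} \la u,D\sigma^j(x)\sigma^j(x) \ra \leq 0.
\end{align}
\end{enumerate}
In this case the series in \eqref{cond-Strat} converges absolutely.
\end{theorem}

\begin{proof}
The proof is given in Section \ref{sec-sigma}.
\end{proof}

\begin{remark}
These statements contain Theorems 2.32 and 2.37 of \cite{AT}. There $\Sigma$ is in addition self-adjoint and nonnegative on $\cD$. Moreover, the first of those theorems asks for a self-adjoint extension $C \in C^2(H,L_1(H))$ of quadratic growth, and the second asks for $\sigma$ of class $C^2$.
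\end{remark}

\subsection{The series in the drift condition}

Let Assumption \ref{ass-C} hold and fix $x \in \cD$. A compact operator with closed range has finite rank, so the sum \eqref{spectral} is finite. Hence
\[
C(x)^+ = \sum_k \mu_k^{-1} \la \cdot,q_k \ra q_k, \qquad P := C(x)C(x)^+ = \sum_k \la \cdot,q_k \ra q_k.
\]

\begin{lemma}\label{lem-series}
Let $u \in H$ and $\beta(v,w) := \la u,(DC(x)v)w \ra$. Then the series in \eqref{cond-drift} converges, and \eqref{cond-drift} reads
\begin{align}\label{cond-beta}
\la u,b(x) \ra - \frac12 \sum_k \beta(q_k,q_k) \leq 0.
\end{align}
\end{lemma}

\begin{proof}
The $j$-th term of the series is $\beta(Pe_j,e_j) = \sum_k \beta(q_k, \la q_k,e_j \ra e_j)$. Sum over $j$ and use the continuity of the bilinear form $\beta$.
\end{proof}

\section{The proof of necessity}\label{sec-nec}

We now show that invariance implies the maximum principle, and that the maximum principle implies \eqref{cond-C} and \eqref{cond-drift}. The main tool, here and in Section \ref{sec-pmp}, is the following deterministic lemma. For Theorem \ref{thm-main} it is used with $F = C$.

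\begin{lemma}\label{lem-key}
Let $F \in C^1(H,L(H))$ satisfy $F(y)^*v = 0$ for all $y \in \cD$ and $v \in \Np(y)$. Let $\phi \in C^2(H)$ attain its maximum over $\cD$ at $x \in \cD$, and put
\[
u := D\phi(x), \qquad A := D^2\phi(x), \qquad \beta(v,w) := \la u,(DF(x)v)w \ra.
\]
Then, as $(\xi,w) \to 0$ in $H \times H$ with $x + \xi \in \cD$,
\begin{multline}\label{key}
\la u,\xi \ra + \beta\big( \xi + \tfrac12 F(x)w, w \big) + \tfrac12 \big\la A(\xi + F(x)w), \xi + F(x)w \big\ra \\
\leq o\big( \|\xi\|^2 + \|w\|^2 \big).
\end{multline}
\end{lemma}

\begin{proof}
The proof is given in Section \ref{sec-key}.
\end{proof}

The first two steps are standard and need no differentiability of the coefficients.

\begin{proposition}\label{prop-Ito}
If $\cD$ is stochastically invariant, then the positive maximum principle holds.
\end{proposition}

\begin{proof}
Suppose that $\phi(x) = \max_{\cD}\phi$ and $\cL\phi(x) > 0$. Choose $r>0$ such that $\cL\phi > 0$, and $\phi$, $D\phi$, $D^2\phi$ are bounded, on the ball of radius $2r$ around $x$. Let $X$ be a $\cD$-valued solution starting at $x$, and let $\tau := 1 \wedge \inf\{ t : \|X_t - x\| \geq r \}$. Then $\tau > 0$. It\^o's formula \cite[Thm.~2.9]{GM}, applied to a cutoff of $\phi$, gives the contradiction
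\[
0 \geq \E[\phi(X_\tau)] - \phi(x) = \E \int_0^\tau \cL\phi(X_s)\,ds > 0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem-tangent}
The positive maximum principle implies \eqref{cond-C} for all $x \in \cD$ and $u \in \Np(x)$.
\end{lemma}

\begin{proof}
Let $\phi := \phi_{x,u}$ and $\lambda > 0$. Since $e^{\lambda\phi}$ attains its maximum over $\cD$ at $x$,
\[
0 \geq \cL(e^{\lambda\phi})(x) = \lambda \cL\phi(x) + \tfrac12 \lambda^2 \|\Sigma(x)^*u\|^2.
\]
Letting $\lambda \to \infty$ shows that $\Sigma(x)^*u = 0$.
\end{proof}

\begin{proposition}\label{prop-nec}
Under Assumption \ref{ass-C}, the positive maximum principle implies \eqref{cond-drift} for all $x \in \cD$ and $u \in \Np(x)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-tangent} we may apply Lemma \ref{lem-key} to $F = C$ and $\phi = \phi_{x,u}$, for which $A = -\mathrm{Id}$. Take $w = -C(x)^+\xi$. Then $\|w\| = O(\|\xi\|)$ and $C(x)w = -P\xi$, so \eqref{key} becomes $\la u,\xi \ra + R(\xi) \leq o(\|\xi\|^2)$ with
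\[
R(\xi) := -\beta\big( \xi - \tfrac12 P\xi, C(x)^+\xi \big) - \tfrac12 \|\xi - P\xi\|^2.
\]
Since $Pq_k = q_k$ and $C(x)^+q_k = q_k/\mu_k$, we have $\mu_k R(q_k) = -\frac12 \beta(q_k,q_k)$. Thus Lemma \ref{lem-test}(3) gives \eqref{cond-beta}.
\end{proof}

\section{The proof of the maximum principle}\label{sec-pmp}

The converse comes from a second substitution in \eqref{key}.

\begin{proposition}\label{prop-pmp}
Under Assumption \ref{ass-C}, property (ii) of Theorem \ref{thm-main} implies the positive maximum principle.
\end{proposition}

\begin{proof}
Let $\phi \in C^2(H)$ attain its maximum over $\cD$ at $x$. After multiplying $\phi$ by a positive number, we have $u := D\phi(x) \in \Np(x)$ by Lemma \ref{lem-test}(2). By \eqref{cond-C}, Lemma \ref{lem-key} applies to $F = C$. Take $\xi = 0$ and $w = tq_k$ in \eqref{key}, divide by $\mu_k t^2/2$ and let $t \to 0$. This gives
\[
\beta(q_k,q_k) + \mu_k \la Aq_k,q_k \ra \leq 0.
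\]
By \eqref{L-spectral} and \eqref{cond-beta} it follows that $\cL\phi(x) \leq \la u,b(x) \ra - \frac12 \sum_k \beta(q_k,q_k) \leq 0$.
\end{proof}

\section{The proof of sufficiency}\label{sec-suff}

Throughout this section the positive maximum principle is assumed, while Assumption \ref{ass-C} is not. Put $\rho(y) := 1 + \|y\|^2$. By \eqref{L-bound} and Assumption \ref{ass-growth} there is $c \geq 1$ such that
\begin{align}
\label{Lyapunov} &\cL(\rho^2) \leq c\rho^2, \qquad \cL(\rho^3) \leq c\rho^3, \\
\label{quartic} &\cL\big( \|\cdot - z\|^4 \big)(y) \leq c\,\|y-z\|^2 \big( \rho(y) + \rho(z) \big), \quad y,z \in H.
\end{align}
The next lemma provides one step of the scheme.

\begin{lemma}\label{lem-step}
Let $x \in \cD$ and $0 < h \leq 1/c$, and let $f_1,\ldots,f_m \in C^2(H)$ be such that each $f_i/\rho^2$ is bounded. Then there is a finitely supported probability measure $\nu$ on $\cD$ with
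\[
\bigg| \int (f_i - h\cL f_i)\,d\nu - f_i(x) \bigg| \leq h^2, \quad i = 1,\ldots,m.
\]
\end{lemma}

\begin{proof}
It suffices to show that $(f_i(x))_i \in \R^m$ lies in the closed convex hull of the points $((f_i - h\cL f_i)(y))_i$, $y \in \cD$. If it does not, separation yields a linear combination $f$ of the $f_i$ and $\epsilon > 0$ such that $f - h\cL f \leq f(x) - \epsilon$ on $\cD$. Put $g := f - \delta\rho^3$, where $0 < \delta\rho(x)^3 < \epsilon$. As $g(y) \to -\infty$ for $\|y\| \to \infty$, Assumption \ref{ass-HB} shows that $g$ attains its maximum over $\cD$ at some point $y$. Using $\cL g(y) \leq 0$ and then $h\cL(\rho^3) \leq \rho^3$, we reach the contradiction
\[
g(x) \leq g(y) \leq (g - h\cL g)(y) \leq (f - h\cL f)(y) \leq f(x) - \epsilon < g(x). \qedhere
\]
\end{proof}

\begin{proposition}\label{prop-suff}
The positive maximum principle implies that $\cD$ is stochastically invariant.
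\end{proposition}

\begin{proof}
Fix $x \in \cD$. Let $p_1,p_2,\ldots$ run through the functions $\la \cdot,e_j \ra$ and $\la \cdot,e_j \ra \la \cdot,e_l \ra$.

\emph{Step 1: The scheme.} Let $h = 2^{-n} \leq 1/(2c)$ and $Y_0 := x$. Given $Y_0,\ldots,Y_k$, draw $Y_{k+1}$ from a measure provided by Lemma \ref{lem-step} for the point $Y_k$ and the functions
\[
p_1,\ldots,p_n, \quad \rho^2, \quad \|\cdot - Y_0\|^4,\ldots,\|\cdot - Y_k\|^4.
\]
At each step there are only finitely many possible histories, so no question of measurability arises. Every function $f$ in this list satisfies
\begin{align}\label{scheme}
\big| \E[ f(Y_{k+1}) - f(Y_k) - h\cL f(Y_{k+1}) \mid Y_0,\ldots,Y_k ] \big| \leq h^2.
\end{align}
Let $X^n$ be the piecewise linear process with $X^n_{kh} = Y_k$.

\emph{Step 2: Moments.} Fix an integer $T \geq 1$. The letter $K$ denotes constants that depend only on $c$, $x$ and $T$. For $a_k := \E[\rho(Y_k)^2] \geq 1$, the bounds \eqref{Lyapunov} and \eqref{scheme} give $(1-ch)a_{k+1} \leq (1+h)a_k$. Hence $a_k \leq e^{(2c+1)kh}\rho(x)^2$, and by convexity of $\rho^2$,
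\begin{align}\label{moment}
\E[\rho(X^n_t)^2] \leq K, \quad t \leq T.
\end{align}
Next, let $j < k \leq T/h$, and put $\tau := (k-j)h$ and $\theta := \max_{j \leq i \leq k} \E[\|Y_i - Y_j\|^4]$. Sum \eqref{scheme} for $f = \|\cdot - Y_j\|^4$ over the steps from $j$ onwards. By \eqref{quartic}, the Cauchy-Schwarz inequality, \eqref{moment} and $h \leq \tau$, we obtain $\theta \leq K\tau\sqrt{\theta} + \tau^2$. Therefore $\sqrt{\theta} \leq (K+1)\tau$. This proves
\begin{align}\label{increment}
\E[\|X^n_t - X^n_s\|^4] \leq K|t-s|^2, \quad s,t \leq T,
\end{align}
for grid points. The bound extends to $s,t$ in one grid interval by linearity, and then to all $s,t$ by the triangle inequality.

\emph{Step 3: Tightness.} By \eqref{increment} and Kolmogorov's chaining estimate \cite[Thm.~I.2.1]{RY}, the $\frac18$-H\"older seminorms of the $X^n$ on $[0,T]$ are bounded in $L^4$. For each dyadic $t$ we have $X^n_t \in \cD$ for all but finitely many $n$, so $(X^n_t)_n$ is tight by \eqref{moment} and Assumption \ref{ass-HB}. By the Arzel\`a-Ascoli theorem, an equicontinuous set of paths whose values at each dyadic time lie in a compact set is relatively compact in $C(\R_+,H)$. Thus $(X^n)_n$ is tight.

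By the theorems of Prokhorov and Skorokhod, we may pass to a subsequence and to another probability space on which $X^n \to X$ locally uniformly, almost surely. The process $X$ is continuous and starts at $x$. It lies in $\cD$ at all dyadic times, hence at all times. It satisfies \eqref{moment} by Fatou's lemma.

\emph{Step 4: The martingale problem.} Let $p$ be one of the $p_i$, let $s<t$ be dyadic, and let $G$ be a continuous function of the path on $[0,s]$ with $|G| \leq 1$. For large $n$, summing \eqref{scheme} gives
\[
\bigg| \E\bigg[ G(X^n) \Big( p(X^n_t) - p(X^n_s) - h \sum_{s < kh \leq t} \cL p(X^n_{kh}) \Big) \bigg] \bigg| \leq (t-s)h.
\]
Since $\cL p$ is continuous, the Riemann sums converge almost surely to $\int_s^t \cL p(X_r)\,dr$. Since $(|p| + |\cL p|)/\rho$ is bounded, the random variables under the expectation are bounded in $L^2$ by \eqref{moment}. We may therefore pass to the limit:
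\[
\E\bigg[ G(X) \Big( p(X_t) - p(X_s) - \int_s^t \cL p(X_r)\,dr \Big) \bigg] = 0.
\]
Approximating from above by dyadic times, with the same $L^2$ bound, extends this to all $s<t$. So $p(X_t) - \int_0^t \cL p(X_r)\,dr$ is a continuous martingale for the filtration of $X$, and hence for its usual augmentation.

\emph{Step 5: The equation.} Put $M_t := X_t - x - \int_0^t b(X_r)\,dr$, which is square-integrable by \eqref{moment}. Step 4 with $p = \la \cdot,e_j \ra$ shows that every $M^j := \la M,e_j \ra$ is a martingale, and so $M$ is one. For $p = \la \cdot,e_j \ra \la \cdot,e_l \ra$ and $y \in \cD$ we have
\[
\cL p(y) = \la y,e_j \ra \la b(y),e_l \ra + \la y,e_l \ra \la b(y),e_j \ra + \la C(y)e_j,e_l \ra.
\]
Comparing Step 4 with the product rule for $p(X)$, we see that $[M^j,M^l]_t - \int_0^t \la C(X_r)e_j,e_l \ra\,dr$ is a continuous local martingale of finite variation, and thus zero. So $M$ has quadratic variation $\int_0^t C(X_r)\,dr$.

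The representation theorem \cite[Thm.~8.2]{DZ} states that a continuous square-integrable $H$-valued martingale starting at $0$, with quadratic variation $\int_0^t (\Phi_r Q^{1/2})(\Phi_r Q^{1/2})^*\,dr$ for a predictable $L_2^0(H)$-valued process $\Phi$, equals $\int_0^t \Phi_r\,dW_r$ for a $Q$-Wiener process $W$ on an extension of the filtered space. With $\Phi = \sigma(X)$, this shows that $X$ is a $\cD$-valued weak solution of \eqref{SDE}.
\end{proof}

\section{Proof of Lemma \ref{lem-key}}\label{sec-key}

The following argument completes the proof of Theorem \ref{thm-main}.

\begin{proof}[Proof of Lemma \ref{lem-key}]
Choose $r,K>0$ such that $\|F\| \leq K$ and $\|DF\| \leq K$ on the ball $B$ of radius $2r$ around $x$. Let $x + \xi \in \cD$ and $\|\xi\| + K\|w\| < r$. By the Picard-Lindel\"of theorem, the equation
\[
z'(t) = F(z(t))w, \qquad z(0) = x + \xi
\]
has a solution on $[0,1]$, and $\|z(t) - x\| \leq \|\xi\| + K\|w\| < r$.

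\emph{Step 1: The solution stays in $\cD$.} The function $g(t) := d_{\cD}(z(t))^2$ is Lipschitz, and $g(0) = 0$. Let $t \in (0,1)$ be a point where $g$ is differentiable. By Assumption \ref{ass-HB} there is a point $y \in \cD$ nearest to $z(t)$. Then $y \in B$ and $v := z(t) - y \in \Np(y)$. We have $g(s) \leq \|z(s) - y\|^2$ for all $s$, with equality at $s = t$, so the two sides have the same derivative at $t$. As $F(y)^*v = 0$, this gives
\[
g'(t) = 2 \la v,F(z(t))w \ra = 2 \big\la v,(F(z(t)) - F(y))w \big\ra \leq 2K\|w\|\,g(t).
\]
By Gronwall's inequality $g = 0$. In particular $\phi(z(1)) \leq \phi(x)$.

\emph{Step 2: Expansion.} Let $\eta := \|\xi\| + \|w\|$. Uniformly in $t \in [0,1]$ we have $z(t) - x = O(\eta)$, and hence $z(t) - x = \xi + tF(x)w + O(\eta^2)$. Inserting this into $z(1) - x = \xi + \int_0^1 F(z(t))w\,dt$ yields
\[
z(1) - x = \xi + F(x)w + \Big( DF(x)\big( \xi + \tfrac12 F(x)w \big) \Big) w + o(\eta^2).
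\]
By Step 1 and Taylor's formula,
\[
\la u,z(1) - x \ra + \tfrac12 \la A(z(1) - x),z(1) - x \ra \leq o(\eta^2).
\]
Finally, $\la u,F(x)w \ra = 0$ by Lemma \ref{lem-test}(2) and the hypothesis on $F$. The last two displays therefore give \eqref{key}.
\end{proof}

\section{Proof of Theorem \ref{thm-sigma}}\label{sec-sigma}

We use the same two substitutions with $F = \Sigma$. Since $\Sigma(x)$ may have infinite rank, its pseudoinverse has to be truncated.

\begin{proof}[Proof of Theorem \ref{thm-sigma}]
Propositions \ref{prop-Ito} and \ref{prop-suff} give (i) $\Leftrightarrow$ (iii). Under (ii$'$), and by Lemma \ref{lem-tangent} also under (iii), Lemma \ref{lem-key} applies to $F = \Sigma$. In its notation, and with $S := \Sigma(x)$, the $j$-th term of the series in \eqref{cond-Strat} is $\beta(Se_j,e_j)$. Taking $\xi = 0$ in \eqref{key} and scaling $w$ gives
\begin{align}\label{key-zero}
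\beta(Sw,w) + \la ASw,Sw \ra \leq 0, \quad w \in H.
\end{align}

(ii$'$) $\Rightarrow$ (iii): Let $\phi(x) = \max_{\cD}\phi$, with $\phi$ scaled so that $u = D\phi(x) \in \Np(x)$. By \eqref{key-zero} and \eqref{cond-Strat},
\[
\cL\phi(x) = \la u,b(x) \ra + \frac12 \sum_j \la ASe_j,Se_j \ra \leq \la u,b(x) \ra - \frac12 \sum_j \beta(Se_j,e_j) \leq 0.
\]

(iii) $\Rightarrow$ (ii$'$): Let $u \in \Np(x)$ and $\phi = \phi_{x,u}$. By \eqref{key-zero}, the continuous quadratic form $\Gamma(w) := \|Sw\|^2 - \beta(Sw,w)$ is nonnegative. So its sum over an orthonormal basis, taken in $[0,\infty]$, does not depend on the basis. The vectors $g_k := \mu_k^{-1/2}S^*q_k$ form an orthonormal basis of $(\ker S)^\perp$, and $\Gamma$ vanishes on $\ker S$. Hence $\sum_k \Gamma(g_k) = \sum_j \Gamma(e_j)$.

Fix $n$ and take $w = -\sum_{k \leq n} \mu_k^{-1/2} \la \xi,q_k \ra g_k$. Since $Sg_k = \mu_k^{1/2}q_k$, the left side of \eqref{key} becomes $\la u,\xi \ra + R(\xi)$ for a continuous quadratic form $R$ with
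\[
2\mu_k R(q_k) =
\begin{cases}
-\beta(Sg_k,g_k) = \Gamma(g_k) - \mu_k, & k \leq n, \\
-\mu_k, & k > n.
\end{cases}
\]
Lemma \ref{lem-test}(3) gives
\[
2\la u,b(x) \ra + \sum_{k \leq n} \Gamma(g_k) \leq \sum_k \mu_k = \sum_j \|Se_j\|^2 < \infty.
\]
Letting $n \to \infty$, we find that $\sum_j \Gamma(e_j) < \infty$ and
\[
2\la u,b(x) \ra \leq \sum_j \big( \|Se_j\|^2 - \Gamma(e_j) \big) = \sum_j \beta(Se_j,e_j).
\]
This is \eqref{cond-Strat}, with an absolutely convergent series.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABI} E.~Abi Jaber, B.~Bouchard and C.~Illand, \emph{Stochastic invariance of closed sets with non-Lipschitz coefficients}, Stochastic Process. Appl. \textbf{129} (2019), 1726--1748.

\bibitem{AT} E.~Abi Jaber and S.~Tappe, \emph{Stochastic invariance in infinite dimension beyond Lipschitz coefficients}, arXiv:2602.18902, version dated August 24, 2026.

\bibitem{BJ} M.~Bardi and R.~Jensen, \emph{A geometric characterization of viable sets for controlled degenerate diffusions}, Set-Valued Anal. \textbf{10} (2002), 129--141.

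\bibitem{Bony} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969), 277--304.

\bibitem{BQRT} R.~Buckdahn, M.~Quincampoix, C.~Rainer and J.~Teichmann, \emph{Another proof for the equivalence between invariance of closed sets with respect to stochastic and deterministic systems}, Bull. Sci. Math. \textbf{134} (2010), 207--214.

\bibitem{DF} G.~Da Prato and H.~Frankowska, \emph{Invariance of stochastic control systems with deterministic arguments}, J. Differential Equations \textbf{200} (2004), 18--52.

\bibitem{DZ} G.~Da Prato and J.~Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

\bibitem{Doss} H.~Doss, \emph{Liens entre \'equations diff\'erentielles stochastiques et ordinaires}, Ann. Inst. H. Poincar\'e Sect. B \textbf{13} (1977), 99--125.

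\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FL} D.~Filipovi\'c and M.~Larsson, \emph{Polynomial diffusions and applications in finance}, Finance Stoch. \textbf{20} (2016), 931--972.

\bibitem{FLP} D.~Filipovi\'c, M.~Larsson and S.~Pulido, \emph{Markov cubature rules for polynomial processes}, arXiv:1707.06849.

\bibitem{GM} L.~Gawarecki and V.~Mandrekar, \emph{Stochastic Differential Equations in Infinite Dimensions}, Springer, 2011.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SV} D.~W.~Stroock and S.~R.~S.~Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
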